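\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Rr}{{\mathbb{R}}}
\newcommand{\Hh}{{\mathcal{H}}}
\newcommand{\Jj}{{\mathcal{J}}}
\newcommand{\Cc}{{\mathcal{C}}}
\newcommand{\Kk}{{\mathcal{K}}}
\newcommand{\Aa}{{\mathcal{A}}}
\newcommand{\Ee}{{\mathcal{E}}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bR}{{\bf R}}
\newcommand{\dd}{{\mathsf d}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\avg}{\frac1N\sum_{i=1}^N}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{hyp}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\begin{document}

\title[Strategic foundations of mean-field price formation]{Strategic foundations of mean-field price formation with random supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the mean-field game (MFG) price model of Gomes and Sa\'ude, with random supply, from an auction among finitely many strategic traders. In this auction, $N$ traders submit demand schedules in $K$ successive rounds, and every round clears exactly. Traders see the past prices and their own storage, but they see neither the supply nor each other. We prove that, if $K\to\infty$ and $K/N\to0$, the price of every approximate Nash equilibrium converges to the MFG price. The proof needs neither convex storage costs nor a master equation. Then, we show that this range is sharp: if $K/N\to\infty$, there are approximate equilibria in which the traders hold the price below the MFG price.
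\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs) \cite{HMC,LL} replace a game among many small players by a control problem for one of them. In \cite{GS}, Gomes and Sa\'ude used this idea to price electricity in a grid with many storage devices. In their model, a value function, $u$, a distribution of charges, $m$, and a price, $\varpi$, solve
\begin{equation}\label{mfg}
\begin{cases}
-u_t+H(x,\varpi+u_x)=\epsilon u_{xx}\\
m_t-(D_pH(x,\varpi+u_x)m)_x=\epsilon m_{xx}\\
\int_\Rr D_pH(x,\varpi+u_x)\,dm=-\bQ,
\end{cases}
\end{equation}
with $u(\cdot,T)=\bar u$ and $m(\cdot,0)=\bar m$. Here, $\bQ$ is the supply per agent, and $H(x,p)=\sup_\alpha\{-p\alpha-\ell_0(\alpha)\}-V(x)$. That paper treats deterministic supply. It closes with the problem of random supply, for which it proposes the master equation.

We are concerned with the premise of \eqref{mfg}, that agents take the price as given. In an actual market, the price is computed from bids and then published. Traders may therefore move it, and they may use it to watch and punish each other. Moreover, the random-supply model assumes that everybody knows the history of $\bQ$, whereas a small trader typically sees only prices. We ask whether the MFG price survives these objections.

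Random supply and common noise were added to the model in \cite{GGR,FT1}, and the limit of finite markets was studied in \cite{FT2}. In these works, the finitely many agents are already price takers. Indeed, if the strategies are trading rates, a unilateral deviation violates market clearing, so Nash equilibrium does not apply \cite[Remark 3.6]{FT3}. Nash games were considered in \cite{FTT,EST}, in linear-quadratic models with a prescribed price impact. The general convergence theory for closed-loop equilibria \cite{CDLL,La,LaLF,Dj,CJR} concerns players who observe the states and interact through a given function of an empirical measure. It does not cover a price that is determined by a constraint and is the only public signal. For ergodic games, convergence can fail because of punishment strategies \cite{CR}.

In economics, exact clearing is reconciled with strategic behavior by letting traders submit demand schedules \cite{Wi,KM}. The dynamic models in \cite{Va,DZ} study linear equilibria of such markets. For a one-shot double auction, \cite{RP} constructs equilibria that approach a rational expectations equilibrium. The principle that noise hides small players, and so prevents collusion, goes back to \cite{Gr,Sa,FLP}, and \cite{SW} quantifies it for repeated games by information-theoretic methods. To our knowledge, there is no earlier result that describes all equilibria of a large dynamic auction with nonlinear storage costs and hidden supply.

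We take the supply to be the diffusion
\begin{equation}\label{supply}
\bQ_t=\bar Q+\int_0^tb(r,\bQ_r)\,dr+sB_t,
\end{equation}
where $\bar Q\in\Rr$ and $B$ is a Brownian motion whose initial value is a standard Gaussian. A trader who buys at the rate $\alpha$ has the charge $X_t=X_0+\int_0^t\alpha\,dr+\sqrt{2\epsilon}\,W_t$, where $X_0$ has law $\bar m$ and $W$ is a private Brownian motion. Apart from payments, this trader's cost is
\[
\Phi(\alpha)=E\left[\int_0^T\big(\ell_0(\alpha_t)+V(X_t)\big)dt+\bar u(X_T)\right].
\]
We write $\langle f,g\rangle=E\int_0^Tf_tg_t\,dt$ and $\|f\|^2=\langle f,f\rangle$. The control form of \eqref{mfg} is the following problem.

\begin{prob}\label{P1}
Find a square-integrable process $\varpi$, adapted to $B$, such that $\Jj(\alpha)=\Phi(\alpha)+\langle\varpi,\alpha\rangle$ satisfies
\[
v:=\inf_\alpha\Jj(\alpha)=\inf\big\{\Jj(\alpha):\ E[\alpha_t\,|\,B]=\bQ_t\ \text{for a.e. }t\big\}.
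\]
\end{prob}

Thus, at the price $\varpi$, absorbing the supply costs the agents nothing extra. If the last infimum is attained, we have an MFG equilibrium in the usual sense. In particular, by the verification theorem, the price of a classical solution of \eqref{mfg} with $u_x$ bounded solves Problem \ref{P1} with $s=0$. Problem \ref{P1} has a unique solution (Proposition \ref{comp}), which we call the \emph{MFG price}. We compare it with the price in the next problem, whose rules are detailed in Section \ref{model}.

\begin{prob}\label{P2}
Let $N\geq2$, $K\geq1$, and $\delta\geq0$. In each of $K$ rounds, $N$ traders submit demand schedules that depend on their own history and on the past prices. The price, $\varpi^N$, equates the average demand with the supply. Trader $i$ receives $\alpha^i$ and has the cost $J^i=\Phi(\alpha^i)+\langle\varpi^N,\alpha^i\rangle$. Find a \emph{$\delta$-equilibrium}; that is, strategies such that no trader $i$ can lower $J^i$ by more than $\delta$ by deviating alone.
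\end{prob}

Our main result is the following theorem.

\begin{teo}\label{T1}
Suppose that Assumptions \ref{A1}--\ref{A4} (see Section \ref{AS}) hold, and let $\varpi$ be the MFG price. There exist a constant $C$ and, for each $\lambda>0$, a constant $C_\lambda$ such that, for all $N$, $K$, and $\delta$, every $\delta$-equilibrium satisfies
\begin{equation}\label{main}
\|\varpi^N-\varpi\|^2+\avg\big(\Jj(\alpha^i)-v\big)\leq C(\delta+\lambda)+C_\lambda\left(\frac1K+\frac KN\right).
\end{equation}
In particular, $\varpi^N\to\varpi$ whenever $\delta\to0$, $K\to\infty$, and $K/N\to0$.

Moreover, along any sequence with $N,K\to\infty$, there exist $\delta$-equilibria with $\delta\to0$ and $\|\varpi^N-\varpi\|\to0$.
\end{teo}

\begin{rem}
Each term $\Jj(\alpha^i)-v$ is nonnegative. Hence, in the limit, almost all traders act as fully informed price takers. If $V$ and $\bar u$ are convex, $\Jj$ is uniformly convex, and \eqref{main} also bounds the mean-square distance from the trades to the MFG control.
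\end{rem}

The restriction on the number of rounds is sharp for all admissible data. In the next theorem, $A$ is the cap on bids defined in \eqref{bid}.

\begin{teo}\label{T2}
Suppose that Assumptions \ref{A1}--\ref{A4} hold. There exists $t_*>0$ such that, along any sequence with $N\to\infty$ and $K/N\to\infty$, there are $\delta$-equilibria with $\delta\to0$ and
\[
\limsup E\int_0^{t_*}(\varpi^N-\varpi)\,dt\leq-\frac{At_*}{5}.
\]
\end{teo}

Finally, we recover the deterministic model of \cite{GS}, with a rate, when the supply noise is small but larger than $K/N$.

\begin{teo}\label{T3}
Suppose that Assumptions \ref{A1}--\ref{A4} hold, and let $\varpi^0$ be the MFG price for $s=0$. There exists $C$ such that, for all $0<s\leq1$, every $\delta$-equilibrium satisfies
\[
\|\varpi^N-\varpi^0\|^2\leq C\left(\delta+s^2+\frac1K+\frac K{Ns}\right).
\]
\end{teo}

After describing the auction and the assumptions, we construct the MFG price in Section \ref{price}. Section \ref{info} contains two entropy estimates that hold for arbitrary strategies. The first shows that one trader is invisible in the price. The second shows that the price reveals the supply. This second estimate is the key to the sharp range $K=o(N)$, and it adapts the dependence-balance argument for channels with feedback \cite{HW,KG}. In Section \ref{conv}, we combine both estimates with a deviation that profits from any gap between $\varpi^N$ and $\varpi$, and we prove Theorems \ref{T1} and \ref{T3}. Theorem \ref{T2} is proved in Section \ref{coll}.

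\section{An auction model for price formation}\label{model}

The \emph{type} of a trader is $\omega=(X_0,U,W)$. Its components are independent of each other and of $B$, and $U$ is uniform on $[0,1]$ and serves for randomization. We write $\omega_t=(X_0,U,W|_{[0,t]})$. The controls in Problem \ref{P1} form the space $\Hh$ of square-integrable processes that are progressively measurable for the filtration generated by $(B|_{[0,t]},\omega_t)$. The subspace $\Hh^0$ consists of those that do not depend on $\omega$. For $\alpha\in\Hh$, the average over types is $\bar\alpha=E[\alpha\,|\,B]\in\Hh^0$.

In the auction, the types $\omega^1,\dots,\omega^N$ are independent copies of $\omega$, independent of $B$. We set $\boldsymbol\omega=(\omega^1,\dots,\omega^N)$ and, for $f\in\Hh$, $f^i=f(B,\omega^i)$. When $\Phi$ or $\Jj$ is applied to trades of trader $i$, it is computed with $X_0^i$ and $W^i$.

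Let $h=T/K$ and $t_k=kh$. Round $k$, for $0\leq k<K$, fixes the price and the trades on $[t_k,t_{k+1})$. Accordingly, we identify sequences indexed by $k$ with step functions of time. The supply in round $k$ is given by the Euler scheme for \eqref{supply}:
\[
q_0=\bQ_0,\qquad q_k=q_{k-1}+h\,b(t_{k-1},q_{k-1})+s(B_{t_k}-B_{t_{k-1}}).
\]
The corresponding step function is $\bQ^K$.

Let
\[
\dd(p)=-D_pH(x,p)=(\ell_0')^{-1}(-p).
\]
In \eqref{mfg}, an agent facing the price $p$ demands $\dd(p+u_x)$. The rules of the auction involve two constants, $\Lambda$ and $A$. A \emph{bid} is any function $D:\Rr\to\Rr$ such that, for all $p\neq p'$,
\begin{equation}\label{bid}
\frac1\Lambda\leq\frac{D(p)-D(p')}{p'-p}\leq\Lambda,\qquad \dd(p+A)\leq D(p)\leq\dd(p-A).
\end{equation}
The first condition excludes perfectly inelastic and perfectly elastic bids. Without a rule of this kind, even one-shot auctions have noncompetitive equilibria for every $N$ \cite{Wi}. The second is a cap on the value that a trader may declare for stored energy, since it is equivalent to $|\ell_0'(D(p))+p|\leq A$.

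A \emph{strategy} of trader $i$ is a family of Borel functions
\[
D^i_k(p_0,\dots,p_k;\omega^i_{t_k}),\qquad 0\leq k<K,
\]
each of which is a bid as a function of $p_k$. We require no symmetry, no Markov property, and no continuity in the past prices or in the type. Past trades and charges are functions of the same arguments, so traders have perfect recall. For a price path $p=(p_0,\dots,p_{K-1})$, the average demand is
\[
S_k(p;\boldsymbol\omega)=\avg D^i_k(p_0,\dots,p_k;\omega^i_{t_k}).
\]
It is a decreasing bijection of $\Rr$ in the variable $p_k$. Therefore, the \emph{balance condition}
\begin{equation}\label{bal}
S_k(\varpi^N;\boldsymbol\omega)=q_k
\end{equation}
determines $\varpi^N_0,\varpi^N_1,\dots$ recursively, for any strategies. Trader $i$ receives $\alpha^i_k=D^i_k(\varpi^N_0,\dots,\varpi^N_k;\omega^i_{t_k})$. This completes the description of Problem \ref{P2}.

\section{Main Assumptions}\label{AS}

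The first two assumptions concern the costs. They follow from the assumptions used in \cite{GS} for existence.

\begin{hyp}\label{A1}
We have $\ell_0\in C^2(\Rr)$ and $\theta\leq\ell_0''\leq1/\theta$ for some $0<\theta\leq1$.
\end{hyp}

\begin{hyp}\label{A2}
The functions $V,\bar u\in C^2(\Rr)$ have bounded first and second derivatives, $\bar m$ has a finite second moment, and $\epsilon\geq0$.
\end{hyp}

Thus, the first-order case is included, and $V$ and $\bar u$ need not be convex. We set
\[
L=T\sup|V'|+\sup|\bar u'|,\qquad \Gamma=\frac1\theta+T^2\sup|V''|+T\sup|\bar u''|.
\]
Next, we require the supply to be random.

\begin{hyp}\label{A3}
The drift $b$ is Lipschitz on $[0,T]\times\Rr$, and $s>0$.
\end{hyp}

The last assumption asks that the rules of the auction be sufficiently permissive.

\begin{hyp}\label{A4}
We have $\Lambda\geq4\Gamma$ and $A\geq1+8\Gamma L/\theta$.
\end{hyp}

These assumptions are in force from now on. The letter $C$ denotes constants that depend on the data, including $\Lambda$ and $A$, but not on $N$, $K$, $\delta$, $\lambda$, or the strategies.

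\begin{rem}\label{R2}
The slope of $\dd$ lies in $[-1/\theta,-\theta]$. Hence, $\dd(\cdot+y)$ is a bid whenever $|y|\leq A$, and any two bids differ by at most $2A/\theta$. By \eqref{bid} and \eqref{bal}, for any strategies,
\begin{equation}\label{bounds}
|\ell_0'(q_k)+\varpi^N_k|\leq A,\qquad|\alpha^i_k-q_k|\leq2A/\theta.
\end{equation}
We also use the standard bounds for the Euler scheme,
\[
E\,q_k^4\leq C,\qquad E|q_k-q_{k-1}|^2\leq Ch,\qquad E|\bQ^K_t-\bQ_t|^2\leq Ch.
\]
\end{rem}

\section{The mean-field price}\label{price}

Here, we solve Problem \ref{P1} by convex duality; see \cite{ABGG} for a duality approach to the deterministic model. For $\alpha\in\Hh$ with charge $X$, let
\begin{equation}\label{adj}
Y[\alpha]_t=E\left[\int_t^TV'(X_r)\,dr+\bar u'(X_T)\,\Big|\,B|_{[0,t]},\omega_t\right].
\end{equation}
Then, $|Y[\alpha]|\leq L$. Taylor's formula and Fubini's theorem give
\begin{equation}\label{smooth}
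\Phi(\alpha+\beta)\leq\Phi(\alpha)+\langle\ell_0'(\alpha)+Y[\alpha],\beta\rangle+\frac\Gamma2\|\beta\|^2,\qquad\alpha,\beta\in\Hh.
\end{equation}

\begin{pro}\label{comp}
Let $\bR\in\Hh^0$. Problem \ref{P1}, with $\bR$ in place of $\bQ$, has a unique solution $\varpi$, and
\begin{equation}\label{pbound}
|\ell_0'(\bR)+\varpi|\leq L.
\end{equation}
For every $\lambda>0$, there is a process $y$ of the form \eqref{adj} such that $a=\dd(\varpi+y)$ satisfies $\|\bar a-\bR\|^2\leq\lambda$ and
\begin{equation}\label{near}
v\leq\Jj(a+\beta)\leq v+\lambda+\Gamma\|\beta\|^2\qquad\text{for all }\beta\in\Hh.
\end{equation}
\end{pro}

\begin{proof}
For $R\in\Hh^0$, let $\Cc(R)=\inf\{\Phi(\alpha):\bar\alpha=R\}$. Using $U$, we can choose between two controls with any given probabilities, and both $\Phi(\alpha)$ and $\bar\alpha$ are affine under this operation. Hence, $\Cc$ is convex. Moreover, $-C\leq\Cc(R)\leq\Phi(R)\leq C(1+\|R\|^2)$. Therefore, $\Cc$ is continuous and has a subgradient, $-\varpi$, at $\bR$. For every $\alpha\in\Hh$,
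\[
\Jj(\alpha)\geq\Cc(\bar\alpha)+\langle\varpi,\bar\alpha\rangle\geq\Cc(\bR)+\langle\varpi,\bR\rangle.
\]
The right-hand side is the infimum of $\Jj$ under the constraint $\bar\alpha=\bR$. Thus, $\varpi$ is a solution.

Now, let $\varpi$ be any solution, and let $(a_n)$ be a minimizing sequence for $\Cc(\bR)$. Then, $\lambda_n=\Jj(a_n)-v\to0$. Set $e_n=\ell_0'(a_n)+Y[a_n]+\varpi$. Taking $\beta=-e_n/\Gamma$ in \eqref{smooth} gives $\|e_n\|^2\leq2\Gamma\lambda_n$. Because $(a_n)$ was chosen without reference to $\varpi$, this proves uniqueness. By \eqref{smooth} and Young's inequality,
\[
\Jj(a_n+\beta)\leq v+\lambda_n+\|e_n\|\,\|\beta\|+\frac\Gamma2\|\beta\|^2\leq v+3\lambda_n+\frac{3\Gamma}4\|\beta\|^2.
\]
Let $y=Y[a_n]$ and $a=\dd(\varpi+y)$. Since $a_n=\dd(\varpi+y-e_n)$, we have $\|a-a_n\|\leq\|e_n\|/\theta$. Thus, for $n$ large, $\|\bar a-\bR\|^2\leq\lambda$ and \eqref{near} holds. Finally, $\dd(\varpi+L)\leq\bar a\leq\dd(\varpi-L)$, and letting $n\to\infty$ gives \eqref{pbound}.
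\end{proof}

\begin{rem}\label{R3}
Inequality \eqref{near} holds for $a^i$ and any square-integrable $\beta$ that is adapted to $B$ and to all $N$ types. To see this, fix the types of the other traders, apply \eqref{near}, and integrate. Moreover, given $B$, the processes $a^i$ are independent and within $L/\theta$ of $\dd(\varpi)$. Hence,
\begin{equation}\label{lln}
\Big\|\avg a^i-\bR\Big\|^2\leq2\lambda+\frac CN.
\end{equation}
If $\bR$ is deterministic, we can run the preceding proof without $B$ and then fix $B$ in the same way. In this case, $\varpi$ is deterministic, and $y$ can be taken to depend only on $\omega$.
\end{rem}

The processes $a$ and $\varpi$ depend on the supply, which traders do not observe. The next proposition shows that estimates of the supply at finitely many past dates are enough to approximate them.

\begin{pro}\label{elem}
Let $f\in\Hh$ and $\lambda>0$. There exist constants $M$ and $C_\lambda$ with the following property. For every $K$, there are a set $\Kk$ of at most $M$ rounds and bounded Borel functions $\hat f_k$ of $\omega_{t_k}$ and of $(\hat q_l)_{l\in\Kk,\,l<k}$ such that, for any random variables $\hat q_l$,
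\begin{equation}\label{approx}
\|\hat f(\hat q;\omega^i)-f^i\|^2\leq2\lambda+C_\lambda\Big(h+\max_{l\in\Kk}E|\hat q_l-q_l|^2\Big).
\end{equation}
If $|f|\leq c$, we can take $|\hat f|\leq c$. If $f\in\Hh^0$, we can take $\hat f$ independent of $\omega$. Finitely many processes can share the same $\Kk$.
\end{pro}

\begin{proof}
Because $s>0$, $\bQ$ and $B$ generate the same filtration. Adapted step processes with dyadic jump times are dense in $\Hh$. The value of such a process at a jump time $\tau$ can be approximated in $L^2$ by a function of $\omega_\tau$ and of finitely many dyadic samples of $\bQ$ in $[0,\tau]$. In turn, this function can be approximated by a finite sum of products of a bounded function of $\omega_\tau$ and a bounded Lipschitz function of the samples.

After refining the grid and delaying by one step, we obtain times $\tau_j=jT/M$ and a process $f^\lambda$ with $\|f^\lambda-f\|^2\leq\lambda$, of the form
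\[
f^\lambda_t=f_j(\bQ_{\tau_0},\dots,\bQ_{\tau_{j-1}};\omega_{\tau_j}),\qquad\tau_j\leq t<\tau_{j+1}.
\]
Here, $f_0=0$, and each $f_j$ is bounded and Lipschitz in the samples, uniformly in $\omega$. Truncation preserves these properties.

Let $k_j=\lfloor\tau_j/h\rfloor$ and $\Kk=\{k_0,\dots,k_{M-1}\}$. For $\tau_j\leq t_k<\tau_{j+1}$, we have $k_{j-1}<k$, and we set
\[
\hat f_k=f_j(\hat q_{k_0},\dots,\hat q_{k_{j-1}};\omega_{\tau_j}).
\]
The rounds that contain some $\tau_j$ have total length at most $Mh$. In the others, we use the Lipschitz bound and $E|q_{k_j}-\bQ_{\tau_j}|^2\leq Ch$. This gives \eqref{approx}.
\end{proof}

\section{Information carried by the price}\label{info}

In this section, the strategies are arbitrary. We denote relative entropy by $\KL$ and mutual information by $I$. We use their chain rules and the following standard facts \cite{PW}.
\begin{enumerate}
\item[(a)] Both $\int(\sqrt{dP}-\sqrt{dP'})^2$ and $\frac12(\int|dP-dP'|)^2$ are at most $\KL(P|P')$.
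\item[(b)] $E_PF\leq\KL(P|P')+\log E_{P'}e^F$ for $F\geq0$.
\item[(c)] If $\xi^1,\dots,\xi^N$ are independent, then $\sum_iI(\xi^i;\zeta)\leq I(\xi^1,\dots,\xi^N;\zeta)$.
\item[(d)] If $\zeta$ has the conditional density $f$ given $(\xi,\chi)$, then $I(\xi;\zeta\,|\,\chi)\leq E\log(f/g)$ for any conditional density $g(\zeta\,|\,\chi)$.
\end{enumerate}

Given $\boldsymbol\omega$, the past prices and the past supplies determine each other. Therefore, conditionally on $\boldsymbol\omega$ and on $\varpi^N_l=p_l$ for $l<k$, the price $\varpi^N_k$ has the density
\begin{equation}\label{dens}
p_k\mapsto\frac1{s_k}\,\varphi\left(\frac{S_k(p;\boldsymbol\omega)-\mu_k}{s_k}\right)|\partial_{p_k}S_k(p;\boldsymbol\omega)|.
\end{equation}
Here, $\varphi$ is the standard Gaussian density, $\mu_0=\bar Q$, $s_0=s$, and
\[
\mu_k=S_{k-1}+h\,b(t_{k-1},S_{k-1}),\qquad s_k=s\sqrt h,\qquad k\geq1.
\]

First, we show that a trader may evaluate a deviation as if it did not affect the price.

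\begin{pro}\label{invis}
Fix strategies for all traders, with price $\varpi^N$. Let $\tilde D$ be another strategy for trader $i$, and let $\tilde J^i$ be the cost of this trader after switching to $\tilde D$. Let $\beta_k=\tilde D_k(\varpi^N_0,\dots,\varpi^N_k;\omega^i_{t_k})$ be the trades that $\tilde D$ prescribes at the original prices. Then,
\[
\big|\tilde J^i-\Phi(\beta)-\langle\varpi^N,\beta\rangle\big|\leq\frac{CK}{Ns},
\]
where $C$ depends on $s$ only through an upper bound.
\end{pro}

\begin{proof}
Let $P$ and $\tilde P$ be the joint laws of the types and the price path before and after the switch. Let $\tilde S_k$ and $\tilde\mu_k$ be the quantities in \eqref{dens} after the switch. By \eqref{bid} and Remark \ref{R2},
\[
|\tilde S_k-S_k|+|\tilde\mu_k-\mu_k|\leq\frac CN,\qquad|\partial_{p_k}\tilde S_k-\partial_{p_k}S_k|\leq\frac\Lambda N.
\]
Fix $\boldsymbol\omega$ and $p_0,\dots,p_{k-1}$. We change variables from $p_k$ to $x=(S_k-\mu_k)/s_k$ and write $(\tilde S_k-\tilde\mu_k)/s_k=x+\psi(x)$. Then, $\psi$ is Lipschitz, and
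\[
|\psi|\leq\frac C{Ns_k},\qquad|\psi'|\leq\frac{\Lambda^2}N,\qquad1+\psi'\geq\Lambda^{-2}.
\]
The conditional density of $x$ is $\varphi(x)$ under $P$ and $\varphi(x+\psi)(1+\psi')$ under $\tilde P$. The relative entropy of these densities is
\[
\int\Big(x\psi+\frac{\psi^2}2-\log(1+\psi')\Big)\varphi\,dx=\int\Big(\frac{\psi^2}2+\psi'-\log(1+\psi')\Big)\varphi\,dx,
\]
by integration by parts. This is at most $C/(Ns_k)^2$. Summing over $k$, we get $\KL(P|\tilde P)\leq CK^2/(Ns)^2$.

Let $F(\omega^i,p)$ be the realized cost of using $\tilde D$ along the price path $p$. Then, $\tilde J^i=E_{\tilde P}F$ and $\Phi(\beta)+\langle\varpi^N,\beta\rangle=E_PF$. Moreover,
\[
|F|\leq C\Big(1+|X_0^i|+\sup_t|W^i_t|+h\sum_kp_k^2\Big).
\]
By Remark \ref{R2}, $F$ has a bounded second moment under both laws. Thus, the Cauchy--Schwarz inequality and (a) give $|E_PF-E_{\tilde P}F|\leq C\KL(P|\tilde P)^{1/2}$.
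\end{proof}

Next, we show that the supply can be read from the prices. For a fixed path $p$, we define
\[
\hat q_k(p)=E\,S_k(p;\boldsymbol\omega).
\]
This function depends only on $p_0,\dots,p_k$. For fixed $p$, the law of large numbers gives $S_k\approx\hat q_k$. However, the realized path depends on the types, and traders could use it to correlate their bids. To exclude this, we bound the information about the types that the price can carry. A direct estimate gives $CK\log K$. We remove the logarithm by showing that a price that is hard to predict must leak information about many individual types.

\begin{pro}\label{reveal}
Suppose that $K\leq N$. Then, for any strategies,
\[
I(\boldsymbol\omega;\varpi^N)\leq CK\qquad\text{and}\qquad\max_kE|\hat q_k(\varpi^N)-q_k|^2\leq\frac{CK}N.
\]
\end{pro}

\begin{proof}
In this proof, we write $p=\varpi^N$ and $p_{<k}=(p_0,\dots,p_{k-1})$. Let
\[
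I_k=I(\boldsymbol\omega;p_k\,|\,p_{<k}),\qquad I^i_k=I(\omega^i;p_k\,|\,p_{<k}),\qquad\Sigma_k=\sum_{i=1}^NI^i_k.
\]
By the chain rule and (c),
\begin{equation}\label{db}
\sum_k\Sigma_k\leq I(\boldsymbol\omega;p)=\sum_kI_k.
\end{equation}
Let $\bar p_k$ be a conditional median of $p_k$ given $p_{<k}$, and let $\rho_k=E|p_k-\bar p_k|$. Then, $0<\rho_k\leq E|p_k|\leq C$. The density \eqref{dens} is at most $\Lambda/s_k$. Applying (d) with $g=(2\rho_k)^{-1}e^{-|p_k-\bar p_k|/\rho_k}$, we obtain
\begin{equation}\label{up}
I_k\leq1+\log\frac{2\Lambda\rho_k}{s_k}.
\end{equation}
In particular, $I(\boldsymbol\omega;p)$ is finite and $I_0\leq C$.

Now, we bound $\rho_k$ for $k\geq1$. Let $\sigma=\sgn(p_k-\bar p_k)$. Because the conditional law of $p_k$ has no atoms, $E[\sigma\,|\,p_{<k}]=0$. By \eqref{bid} and \eqref{bal},
\[
\frac{|p_k-\bar p_k|}\Lambda\leq\sigma\big(S_k(p_{<k},\bar p_k;\boldsymbol\omega)-q_k\big)=\avg\sigma Z^i+\sigma(q_{k-1}-q_k),
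\]
where
\[
Z^i=D^i_k(p_{<k},\bar p_k;\omega^i_{t_k})-D^i_{k-1}(p_{<k};\omega^i_{t_{k-1}}).
\]
The variable $Z^i$ is a function of $(\omega^i,p_{<k})$, and it is within $2A/\theta$ of $\dd(\bar p_k)-\dd(p_{k-1})$, which is a function of $p_{<k}$. If $\omega^i$ and $p_k$ were independent given $p_{<k}$, then $\sigma Z^i$ would have mean zero. Therefore, applying (a) conditionally on $p_{<k}$, we get $|E[\sigma Z^i]|\leq C(I^i_k)^{1/2}$. Consequently,
\[
\rho_k\leq C\Big(\sqrt h+\sqrt{\Sigma_k/N}\Big).
\]
Inserting this bound in \eqref{up} gives
\[
I_k\leq C+\frac12\log\Big(1+\frac{\Sigma_k}{Nh}\Big),
\]
which also holds for $k=0$. Let $x=I(\boldsymbol\omega;p)/K$. We average over $k$ and use Jensen's inequality, \eqref{db}, and $Nh\geq T$ to conclude that
\[
x\leq C+\frac12\log\Big(1+\frac xT\Big).
\]
Hence, $x\leq C$, which is the first claim.

For each fixed path $p'$, $S_k(p';\boldsymbol\omega)-\hat q_k(p')$ is an average of $N$ independent, centered variables bounded by $2A/\theta$. By Hoeffding's inequality, there is $c>0$, depending only on $A/\theta$, such that
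\[
E\exp\big(cN|S_k(p';\boldsymbol\omega)-\hat q_k(p')|^2\big)\leq2.
\]
We apply (b), where $P$ is the law of $(\boldsymbol\omega,p)$ and $P'$ is the product of its marginals. Because $S_k(p;\boldsymbol\omega)=q_k$ under $P$, we get
\[
cN\,E|q_k-\hat q_k(p)|^2\leq I(\boldsymbol\omega;p)+\log2.\qedhere
\]
\end{proof}

\section{Convergence of equilibria}\label{conv}

Now, we use the equilibrium condition. We test it with a trader who follows the MFG plan, but buys a little more when the price is below the MFG price and a little less when it is above. The gain is of first order in the size of this adjustment, whereas, by \eqref{near}, the loss is of second order.

\begin{pro}\label{dev}
Let $\bR$, $\varpi$, $\lambda$, and $a$ be as in Proposition \ref{comp}, and consider a $\delta$-equilibrium. Let $\pi_k$ be a Borel function of the prices before round $k$. Let $\hat a^i_k$ be a Borel function of these prices and of $\omega^i_{t_k}$. Then, evaluating both at $\varpi^N$, we have
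\begin{align*}
&\|\varpi^N-\varpi\|^2+\avg\big(\Jj(\alpha^i)-v\big)\\
&\quad\leq C\Big(\delta+\lambda+\frac K{Ns}+\|\bQ^K-\bR\|^2+\|\pi-\varpi\|^2+\avg\|\hat a^i-a^i\|^2\Big),
\end{align*}
where $C$ depends on $s$ only through an upper bound.
\end{pro}

\begin{proof}
Let $\eta=1/(4\Gamma)$ and $\Delta=\varpi^N-\varpi$. Note that $1/\Lambda\leq\eta\leq\theta$. In round $k$, let trader $i$ submit
\[
p\mapsto\text{the projection of }\ \hat a^i_k-\eta(p-\pi_k)\ \text{ onto }\ [\dd(p+A),\dd(p-A)].
\]
This is a bid, since its slope lies in $[-1/\theta,-\eta]$. Let $\beta^i$ denote the trades that this strategy prescribes at the equilibrium prices.

First, we check that the projection is almost inactive. Because $\ell_0'(a^i)=-\varpi-y^i$, there is a process $c$ with values in $[\theta,1/\theta]$ such that
\[
\ell_0'(a^i-\eta\Delta)+\varpi^N=-y^i+(1-\eta c)\Delta.
\]
By \eqref{bounds} and \eqref{pbound}, $|\Delta|\leq A+L+|\bQ^K-\bR|/\theta$. By Assumption \ref{A4}, $\eta\theta A\geq2L$, so $L+(1-\eta\theta)(A+L)\leq A$. Hence,
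\[
|\ell_0'(a^i-\eta\Delta)+\varpi^N|\leq A+|\bQ^K-\bR|/\theta.
\]
Thus, $a^i-\eta\Delta$ is within $|\bQ^K-\bR|/\theta^2$ of $[\dd(\varpi^N+A),\dd(\varpi^N-A)]$. Since projections are contractions, we can write $\beta^i=a^i-\eta\Delta+e^i$, with
\begin{equation}\label{ei}
|e^i|\leq|\hat a^i-a^i|+\eta|\pi-\varpi|+|\bQ^K-\bR|/\theta^2.
\end{equation}

Next, by \eqref{near}, Remark \ref{R3}, and the identity $2\Gamma\eta^2=\eta/2$,
\begin{align*}
\Phi(\beta^i)+\langle\varpi^N,\beta^i\rangle&=\Jj(\beta^i)+\langle\Delta,\beta^i\rangle\\
&\leq v+\lambda+2\Gamma\|e^i\|^2-\frac\eta2\|\Delta\|^2+\langle\Delta,a^i+e^i\rangle.
\end{align*}
By the equilibrium condition and Proposition \ref{invis}, the left-hand side is at least $J^i-\delta-CK/(Ns)$. On the other hand, the balance condition gives
\[
\avg J^i=\avg\Jj(\alpha^i)+\langle\Delta,\bQ^K\rangle.
\]
Averaging over $i$, we obtain
\begin{align*}
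\frac\eta2\|\Delta\|^2+\avg\big(\Jj(\alpha^i)-v\big)\leq{}&\delta+\lambda+\frac{CK}{Ns}+\frac{2\Gamma}N\sum_{i=1}^N\|e^i\|^2\\
&+\Big\langle\Delta,\avg(a^i+e^i)-\bQ^K\Big\rangle.
\end{align*}
The result follows from Young's inequality, \eqref{lln}, and \eqref{ei}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} - part 1, convergence]
By \eqref{bounds}, \eqref{pbound}, and \eqref{near}, the left-hand side of \eqref{main} is bounded by a constant. Thus, we may assume that $K\leq N$.

Fix $\lambda$, and take $a$ from Proposition \ref{comp} with $\bR=\bQ$. We apply Proposition \ref{elem} to $a$ and $\varpi$, with the estimates $\hat q_l=\hat q_l(p)$ of Proposition \ref{reveal} for the equilibrium strategies. The resulting functions, $\hat a^i_k$ and $\pi_k$, depend only on the prices before round $k$ and, in the first case, on $\omega^i_{t_k}$. Moreover,
\[
\|\hat a^i-a^i\|^2+\|\pi-\varpi\|^2\leq4\lambda+C_\lambda\Big(\frac1K+\frac KN\Big).
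\]
Proposition \ref{dev} now gives \eqref{main}. For the convergence statement, we pass to the limit with $\lambda$ fixed and then let $\lambda\to0$.
\end{proof}

When the limit supply is deterministic, traders do not need to estimate it.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\bR$ solve \eqref{supply} with $s=0$. Then, $\bR$ is Lipschitz, and $\|\bQ^K-\bR\|^2\leq C(s^2+h)$. Let $y$ and $a$ be given by Proposition \ref{comp}, with $y$ depending only on $\omega$. By \eqref{adj}, $y$ is the sum of a martingale bounded by $L$ and a process with a bounded time derivative. By the orthogonality of martingale increments,
\[
\sum_k\int_{t_k}^{t_{k+1}}E|y_t-y_{t_k}|^2\,dt\leq Ch.
\]
We define the number $\pi_k$ by $E\,\dd(\pi_k+y_{t_k})=\bR_{t_k}$, and we set $\hat a^i_k=\dd(\pi_k+y^i_{t_k})$. For $t_k\leq t<t_{k+1}$,
\[
\theta|\pi_k-\varpi^0_t|\leq|\bR_{t_k}-\bar a_t|+\frac1\theta E|y_t-y_{t_k}|.
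\]
Therefore, $\|\pi-\varpi^0\|^2+\|\hat a^i-a^i\|^2\leq C(\lambda+h)$. We apply Proposition \ref{dev} and let $\lambda\to0$.
\end{proof}

It remains to construct approximate equilibria. In the rest of the paper, we work along a sequence with $N,K\to\infty$. We denote by $\Ee$ any quantity bounded by $C\sqrt\lambda+o(1)$, where $o(1)\to0$ for fixed $\lambda$, uniformly over unilateral deviations.

\begin{proof}[Proof of Theorem \ref{T1} - part 2, existence]
Fix $\lambda\leq1$, and take $y$ and $a$ from Proposition \ref{comp} with $\bR=\bQ$. Apply Proposition \ref{elem} to $y$, so that $|\hat y|\leq L$. In each round $l\in\Kk$, all traders bid $\dd$ and record $\hat q_l=\dd(\varpi^N_l)$. In the other rounds, trader $j$ bids $\dd(\cdot+\hat y^j_k)$, where $\hat y^j=\hat y(\hat q;\omega^j)$.

Suppose that at most one trader deviates. This changes the average demand by at most $C/N$. Hence, $|\hat q_l-q_l|\leq C/N$ for $l\in\Kk$, and $\|\hat y^j-y^j\|\leq\Ee$ for all $j$. Outside $\Kk$, we compare the values of $\frac1N\sum_j\dd(\cdot+\hat y^j)$ at $\varpi^N$ and at $\varpi$ to get
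\begin{equation}\label{point}
\theta|\varpi^N-\varpi|\leq\frac CN+\Big|\bQ^K-\frac1N\sum_{j=1}^Na^j\Big|+\frac1{\theta N}\sum_{j=1}^N|\hat y^j-y^j|.
\end{equation}
The rounds in $\Kk$ have total length at most $Mh$, and there we use \eqref{bounds}. Thus, by \eqref{lln}, $\|\varpi^N-\varpi\|\leq\Ee$.

A deviating trader with trades $\beta$ has $\|\beta\|\leq C$. Therefore, the cost of this trader is
\[
\Jj(\beta)+\langle\varpi^N-\varpi,\beta\rangle\geq v-\Ee.
\]
If nobody deviates, then $\|\alpha^i-a^i\|\leq\Ee$, and \eqref{near} gives $J^i\leq v+\Ee$. Hence, these strategies form an $\Ee$-equilibrium. To conclude, we let $\lambda\to0$ slowly along the sequence.
\end{proof}

\section{Collusion under frequent trading}\label{coll}

Here, we prove Theorem \ref{T2}. A slowly varying deviation looks like a change in the supply, so frequent trading does not by itself expose it. The traders overcome this by alternating between the two extreme bids. Then, every deviation has a known sign in each round, and it leaves an oscillating trace in the price. As in the review strategies of \cite{Ra}, a statistical test decides whether to punish.

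The deviator cannot be identified, so the punishment must hurt all types. For this reason, it acts only when the supply is so large, in absolute value, that all traders are on the same side of the market. We set
\[
q_*=1+\frac{2L+1}\theta,\qquad\chi(q)=\sgn(q)\,1_{\{|q|>q_*\}}.
\]

\begin{pro}\label{time}
There exists $c_0>0$ such that, for all $q\in\Rr$,
\[
g(q):=E\left[\int_{T/2}^T|\chi(\bQ_t)|\,dt\,\Big|\,\bQ_{T/2}=q\right]\geq c_0.
\]
\end{pro}

\begin{proof}
By Girsanov's theorem, $g>0$. By Gronwall's inequality, the solution of \eqref{supply} started from $q$ is, pathwise, a bi-Lipschitz function of $q$. Hence, $g$ is lower semicontinuous, by Fatou's lemma, and $g(q)\to T/2$ as $|q|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We fix $0<t_*\leq T/2$ such that
\begin{equation}\label{tstar}
(A+L)\frac{2A}\theta\,t_*\leq c_0.
\end{equation}
The proof of Proposition \ref{comp} applies without change if the controls are required to equal $\bQ$ on $[0,t_*)$ and the price is paid only on $[t_*,T]$. Given $\lambda\leq1$, let $\varpi_*$, $\Jj_*$, $v_*$, $y_*$, and $a_*$ be the resulting objects. On $[t_*,T]$, we define
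\[
z=\varpi_*+\ell_0'(\bQ)+\chi(\bQ),
\]
so that $|z|\leq L+1\leq A$. We extend $y_*$ and $z$ by zero and apply Proposition \ref{elem} to both.

\medskip
\emph{Step 1: the strategies.}
Let $k_*=3\lfloor t_*/(3h)\rfloor$. Let $\sigma_k=-1$ if $3$ divides $k$, and $\sigma_k=1$ otherwise. In each round $k<k_*$, all traders bid $\dd(\cdot+A\sigma_k)$ and record $\hat q_k=\dd(\varpi^N_k+A\sigma_k)$. If nobody deviates, each trader receives $q_k$, and the price is
\[
p^*_k=-\ell_0'(q_k)-A\sigma_k.
\]
After these rounds, the traders compute
\[
Z=\sum_{0\leq j<k_*/3}(2\hat q_{3j}-\hat q_{3j+1}-\hat q_{3j+2}),
\]
and they raise an alarm on the event $\Aa=\{Z>\sqrt{K/N}\}$.

In the rounds $k\geq k_*$ that belong to $\Kk$, they bid $\dd$ and record $\hat q_k=\dd(\varpi^N_k)$. In the remaining rounds, trader $j$ bids $\dd(\cdot+\hat y^j_{*,k})$ if there is no alarm, and $\dd(\cdot-\hat z_k)$ if there is one.

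\medskip
\emph{Step 2: the test.}
Let $Z_0$ be defined as $Z$, with $q_k$ in place of $\hat q_k$. Then, $Z_0$ is a sum of the increments $q_k-q_{k-1}$ with deterministic weights bounded by $2$. Hence, $EZ_0^2\leq C$. If nobody deviates, $Z=Z_0$, and so $P(\Aa)\leq CN/K\to0$.

Now, suppose that one trader deviates and receives $\beta$. For $k<k_*$, we write $\beta_k=\hat q_k+\zeta_k$. The balance condition gives $\hat q_k=q_k-\zeta_k/N$. The prescribed bid is the smallest one allowed if $\sigma_k=1$, and the largest one if $\sigma_k=-1$. Thus,
\[
\sigma_k\zeta_k=|\zeta_k|\leq\frac{2A}\theta,\qquad Z\geq Z_0+\frac1N\sum_{k<k_*}|\zeta_k|.
\]
Outside $\Aa$, it follows that $h\sum_{k<k_*}|\zeta_k|\leq T(\sqrt{N/K}+|Z_0|N/K)$. On $\Aa$, we use the bound on each $\zeta_k$. By \eqref{tstar},
\begin{equation}\label{gain}
(A+L)\,E\Big[h\sum_{k<k_*}|\zeta_k|\Big]\leq c_0P(\Aa)+o(1).
\end{equation}

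\medskip
\emph{Step 3: the price.}
Suppose that at most one trader deviates. Then, all recorded values satisfy $|\hat q_k-q_k|\leq C/N$. In particular, $|\varpi^N_k-p^*_k|\leq C/N$ for $k<k_*$. Moreover, $\hat y^j_*$ and $\hat z$ are within $\Ee$ of $y^j_*$ and $z$.

Consider the times in $[t_*,T]$ outside the rounds in $\Kk$. Outside $\Aa$, \eqref{point} holds with $\varpi_*$, $a_*$, and $y_*$. On $\Aa$, the balance condition gives $|\varpi^N-\hat z+\ell_0'(\bQ^K)|\leq C/N$. Therefore,
\[
\big\|1_{[t_*,T]}(\varpi^N-\varpi^\dagger)\big\|\leq\Ee,\qquad\text{where }\varpi^\dagger=\varpi_*+1_\Aa\,\chi(\bQ).
\]
Let $c_K=E\sum_{k<k_*}h\,p^*_kq_k$. If nobody deviates, then $P(\Aa)\to0$. Hence, $\alpha^i$ is within $\Ee$ of the control that equals $\bQ$ on $[0,t_*)$ and $a^i_*$ afterwards. Because $\Phi$ is Lipschitz on bounded sets,
\begin{equation}\label{onpath}
J^i\leq c_K+v_*+\Ee.
\end{equation}

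\medskip
\emph{Step 4: the cost of a deviation.}
Up to an error $\Ee$, we may compute the deviator's cost with the price $p^*$ in the rounds $k<k_*$ and the price $\varpi^\dagger$ on $[t_*,T]$. We modify the trades $\beta$ twice. Note that a change of size $\kappa$ in $L^1(0,T)$ alters $\int_0^TV(X)\,dt+\bar u(X_T)$ by at most $L\kappa$, pathwise.

First, for $k<k_*$, we replace $\beta_k$ by $q_k$. We have $|\beta_k-q_k|\leq|\zeta_k|$ and $|\ell_0'(q_k)+p^*_k|=A$. By the convexity of $\ell_0$, the cost increases by at most $(A+L)h\sum_{k<k_*}|\zeta_k|$. We then replace the trades on $[0,t_*)$ by $\bQ$ inside $\Phi$, with an error $o(1)$.

Second, on $\Aa$ and for $t\geq t_*$, we project $\beta_t$ onto $[\dd(\varpi^\dagger_t+L),\dd(\varpi^\dagger_t-L)]$. Outside this interval, $\alpha\mapsto\ell_0(\alpha)+\varpi^\dagger_t\alpha$ grows with slope at least $L$. Thus, the projection does not increase the cost.

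The resulting control, $\tilde\beta$, is adapted, because $\Aa$ is determined by time $t_*$. Hence, $\Jj_*(\tilde\beta)\geq v_*$. On $\Aa$, we have $|\tilde\beta-\bQ|\leq(2L+1)/\theta$, and therefore $\chi(\bQ)\tilde\beta\geq|\chi(\bQ)|$. Proposition \ref{time} and the Markov property give
\[
E\Big[1_\Aa\int_{t_*}^T\chi(\bQ)\tilde\beta\,dt\Big]\geq c_0P(\Aa).
\]
Consequently, the deviator's cost is at least
\[
c_K+v_*+c_0P(\Aa)-(A+L)\,E\Big[h\sum_{k<k_*}|\zeta_k|\Big]-\Ee\geq c_K+v_*-\Ee,
\]
by \eqref{gain}. Comparing with \eqref{onpath}, we see that the strategies form an $\Ee$-equilibrium. Letting $\lambda\to0$ slowly, we obtain $\delta$-equilibria with $\delta\to0$.

Finally, in these equilibria, $\varpi^N_k+\ell_0'(q_k)=-A\sigma_k$ for $k<k_*$, and $\sigma_k$ has average $1/3$. By \eqref{pbound}, $\varpi+\ell_0'(\bQ)\geq-L$. Since $L\leq A/8$,
\[
\limsup E\int_0^{t_*}(\varpi^N-\varpi)\,dt\leq t_*\Big(L-\frac A3\Big)\leq-\frac{At_*}5.\qedhere
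\]
\end{proof}

\begin{rem}
The randomness of the supply cannot be removed from Theorem \ref{T1}. Suppose that $s=0$ and that $|\bQ|>q_*$ somewhere in $(T/2,T)$. Then, $Z_0$ is known, and we can take $\Aa=\{Z\neq Z_0\}$ and $c_0=\int_{T/2}^T|\chi(\bQ)|\,dt$. With these choices, the preceding proof works along any sequence with $N,K\to\infty$.
\end{rem}

\section{Conclusions and extensions}

We showed that price taking and knowledge of the supply, which the MFG price model assumes, both emerge from strategic bidding when there are many more traders than rounds. When there are many more rounds than traders, the same auction admits a cartel. Thus, clearing a market more often can make it less competitive.

Some questions remain open. First, our estimates cover exact Nash equilibria, but we prove existence only for approximate ones. In addition, the punishment in Theorem \ref{T2} occurs with vanishing probability and is not required to be optimal for those who carry it out. We do not know whether sequentially rational equilibria have the same threshold.

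Second, the constant $C_\lambda$ in \eqref{main} comes from a density argument. Thus, unlike Theorem \ref{T3}, Theorem \ref{T1} gives no explicit rate. A rate would follow from a quantitative version of Proposition \ref{elem}.

Finally, we do not describe the limits in the critical regime, where $K/N$ tends to a positive constant. There, Proposition \ref{invis} allows a single trader to be partly visible in the price.

\begin{thebibliography}{99}

\bibitem{ABGG} Y. Ashrafyan, T. Bakaryan, D. Gomes, and J. Gutierrez. A duality approach to a price formation MFG model. \emph{Minimax Theory Appl.}, 8, 2023.

\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry, and P.-L. Lions. \emph{The master equation and the convergence problem in mean field games}. Princeton University Press, 2019.

\bibitem{CR} P. Cardaliaguet and C. Rainer. An example of multiple mean field limits in ergodic differential games. arXiv:1907.09785.

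\bibitem{CJR} M. Cirant, J. Jackson, and D. F. Redaelli. A non-asymptotic approach to monotone stochastic differential games with many players. arXiv:2505.01526.

\bibitem{Dj} M. F. Djete. Large population games with interactions through controls and common noise: convergence results and equivalence between open-loop and closed-loop controls. arXiv:2108.02992.

\bibitem{DZ} S. Du and H. Zhu. What is the optimal trading frequency in financial markets? \emph{Rev. Econ. Stud.}, 84:1606--1651, 2017.

\bibitem{EST} D. Evangelista, Y. Saporito, and Y. Thamsten. Price formation in financial markets: a game-theoretic perspective. arXiv:2202.11416.

\bibitem{FTT} O. F\'eron, P. Tankov, and L. Tinsi. Price formation and optimal trading in intraday electricity markets. arXiv:2009.04786.

\bibitem{FLP} D. Fudenberg, D. Levine, and W. Pesendorfer. When are nonanonymous players negligible? \emph{J. Econom. Theory}, 79:46--71, 1998.

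\bibitem{FT1} M. Fujii and A. Takahashi. A mean field game approach to equilibrium pricing with market clearing condition. \emph{SIAM J. Control Optim.}, 60:259--279, 2022.

\bibitem{FT2} M. Fujii and A. Takahashi. Strong convergence to the mean-field limit of a finite agent equilibrium. arXiv:2010.09186.

\bibitem{FT3} M. Fujii and A. Takahashi. Equilibrium price formation with a major player and its mean field limit. arXiv:2102.10756.

\bibitem{GGR} D. Gomes, J. Gutierrez, and R. Ribeiro. A random-supply mean field game price model. arXiv:2109.01478.

\bibitem{GS} D. A. Gomes and J. Sa\'ude. A mean-field game approach to price formation in electricity markets. arXiv:1807.07088.

\bibitem{Gr} E. J. Green. Noncooperative price taking in large dynamic markets. \emph{J. Econom. Theory}, 22:155--182, 1980.

\bibitem{HW} A. P. Hekstra and F. M. J. Willems. Dependence balance bounds for single-output two-way channels. \emph{IEEE Trans. Inform. Theory}, 35:44--53, 1989.

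\bibitem{HMC} M. Huang, R. P. Malham\'e, and P. E. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.}, 6:221--252, 2006.

\bibitem{KM} P. D. Klemperer and M. A. Meyer. Supply function equilibria in oligopoly under uncertainty. \emph{Econometrica}, 57:1243--1277, 1989.

\bibitem{KG} G. Kramer and M. Gastpar. Dependence balance and the Gaussian multiaccess channel with feedback. In \emph{IEEE Information Theory Workshop}, 2006.

\bibitem{La} D. Lacker. On the convergence of closed-loop Nash equilibria to the mean field game limit. \emph{Ann. Appl. Probab.}, 30:1693--1761, 2020.

\bibitem{LaLF} D. Lacker and L. Le Flem. Closed-loop convergence for mean field games with common noise. arXiv:2107.03273.

\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.}, 2:229--260, 2007.

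\bibitem{PW} Y. Polyanskiy and Y. Wu. \emph{Information theory: from coding to learning}. Cambridge University Press, 2025.

\bibitem{Ra} R. Radner. Monitoring cooperative agreements in a repeated principal-agent relationship. \emph{Econometrica}, 49:1127--1148, 1981.

\bibitem{RP} P. J. Reny and M. Perry. Toward a strategic foundation for rational expectations equilibrium. \emph{Econometrica}, 74:1231--1269, 2006.

\bibitem{Sa} H. Sabourian. Anonymous repeated games with a large number of players and random outcomes. \emph{J. Econom. Theory}, 51:92--110, 1990.

\bibitem{SW} T. Sugaya and A. Wolitzky. Repeated games with many players. Preprint, 2026.

\bibitem{Va} D. Vayanos. Strategic trading and welfare in a dynamic market. \emph{Rev. Econ. Stud.}, 66:219--254, 1999.

\bibitem{Wi} R. Wilson. Auctions of shares. \emph{Quart. J. Econom.}, 93:675--689, 1979.

\end{thebibliography}

\end{document}
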